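\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}
\title{Every graph is $(\mathrm{polylog}\,n,\ 2+o(1))$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wong and Zhu proved that every graph is total weight $(2,3)$-choosable. They conjectured that edge lists of size two suffice when the vertex lists have a large enough constant size. We prove an approximate form of this conjecture for all graphs. An $n$-vertex graph has a proper total weighting from arbitrary lists of size $(\log n)^{O(1)}$ on the vertices, size three on a prescribed $O(1/\log n)$ fraction of the edges, and size two on all other edges. The third weight serves only to destroy one configuration: a nearly complete neighbourhood in which nearly all edge lists have the same difference. In particular, every $n$-vertex graph of clique number $\omega$ is $((\omega+\log n)^{O(1)},2)$-choosable. The conjecture itself is not settled here.
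\end{abstract}

{\small\noindent{\bf Key words:} Total weight choosability; 1-2 conjecture; 1-2-3 conjecture; list colouring; probabilistic method.}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices. For a map $\phi:V\cup E\to\mathbb R$, the {\em sum} at a vertex $v$ is $\phi(v)+\sum_{e\ni v}\phi(e)$. The map is a {\em proper total weighting} if adjacent vertices have different sums. Given a list $L(z)\subseteq\mathbb R$ for each $z\in V\cup E$, we speak of a {\em proper $L$-total weighting} if, in addition, $\phi(z)\in L(z)$ for all $z$. The graph is {\em $(k,k')$-choosable} if such a weighting exists whenever the vertex lists have size $k$ and the edge lists have size $k'$.

The subject began with the 1-2-3 conjecture of Karo\'nski, {\L}uczak and Thomason \cite{KLT}, now a theorem of Keusch \cite{Keusch}. Lists were put on the edges by Bartnicki, Grytczuk and Niwczyk \cite{BGN}, and on both vertices and edges by Przyby{\l}o and Wo\'zniak \cite{PW} and by Wong and Zhu \cite{WZ11}. With three or more weights per edge, the Combinatorial Nullstellensatz gives constant bounds. Every graph is $(2,3)$-choosable \cite{WZ16}. Cao \cite{Cao} showed that graphs without isolated edges are $(1,17)$-choosable, and Zhu \cite{Zhu} lowered $17$ to $5$.

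Much less is known with two weights per edge. It is conjectured that every graph is $(2,2)$-choosable \cite{PW,WZ11}, but even the following weaker statement from \cite{WZ11} is open. It is the part of Conjecture 4 in \cite{Zhu} that is left unresolved there.

\begin{conjecture}\label{conj}
There is a constant $k$ such that every graph is $(k,2)$-choosable.
\end{conjecture}

The general bounds on $k$ that we know from the literature are linear in the maximum degree or in the degeneracy; see \cite{WZdeg,WZperm}. Call the difference between the two members of a list its {\em span}. Deng and Qiu \cite{DQ} proved the $(2,2)$ conjecture when all vertex and edge lists have the same span, which settles the 1-2 conjecture.

We show that, with vertex lists of polylogarithmic size, a third weight is needed on only a vanishing fraction of the edges. Throughout the paper, $\Lambda_0$ is a sufficiently large absolute constant, $\Lambda$ is any integer with
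$$\Lambda\ge\max\{\Lambda_0,\log_2 n\},\qquad\text{and}\qquad k=\Lambda^{100},\quad \eps=1/\Lambda .$$
The exponent $100$ has not been optimized. We write $d(v)$ for the degree of $v$, and call $v$ {\em large} if $d(v)\ge k$.

\begin{theorem}\label{thm-all}
Let $F\subseteq E$ contain at least $3\eps d(v)$ of the edges at each large vertex $v$. If $L$ gives $k$ weights to each vertex, three weights to each edge of $F$, and two weights to each other edge, then $G$ has a proper $L$-total weighting. Every graph has such a set $F$ with $|F|\le 5\eps|E|$.
\end{theorem}

We deduce this from a result in which all edge lists have size two.

\begin{definition}
Suppose that all edge lists have size two. A vertex $v$ is {\em rigid} if both of the following hold.
\begin{itemize}
\item[(R1)] More than $(1-\eps)\binom{d(v)}2$ edges of $G[N(v)]$ have one and the same span.
\item[(R2)] Some neighbour $w$ of $v$ with $d(w)\ge d(v)$ has more than $(1-\eps)d(w)$ incident edges of one and the same span.
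\end{itemize}
\end{definition}

\begin{theorem}\label{thm-rigid}
Let $L$ give $k$ weights to each vertex and two weights to each edge. If no large vertex is rigid, then $G$ has a proper $L$-total weighting.
\end{theorem}

Nothing is assumed about the minimum degree or the ratios of degrees. By (R2), the theorem covers every graph as long as no span dominates at any large vertex, which is the situation opposite to that of \cite{DQ}. By (R1), it covers all lists on graphs without nearly complete neighbourhoods. For example:

\begin{corollary}\label{cor}
There is an absolute constant $C$ such that every graph on $n\ge 2$ vertices with clique number $\omega$ is $(\lceil C(\omega+\log n)^{100}\rceil,2)$-choosable.
\end{corollary}

These results fall short of Conjecture \ref{conj} in two ways. The vertex lists grow with $n$, and rigid vertices are dealt with only by a third weight on a few edges. The second limitation is inherent in our method, which needs a relative surplus of $\Lambda^{-O(1)}$ in the number of attainable sums. In $K_n$, with edge lists $\{1,2\}$ and vertex lists $\{1,\dots,k\}$, only $n-1+k$ sums are attainable.

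Unlike the proofs in \cite{WZ16,Cao,Zhu}, ours is probabilistic. The edges are weighted by the random threshold model of Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}, studied further in \cite{AW,FLP}. We observe that it spreads the sums evenly for arbitrary spans, and strictly better when the spans vary. What remains is a list colouring problem with bounded colour degrees, in the spirit of Reed and Sudakov \cite{RS}, except that the bounds hold only towards neighbours of larger degree. We solve it by greedy fractional colouring (compare \cite{KP}), combined with the idea of Molloy and Reed \cite{MR} that a sparse neighbourhood yields repeated colours. The moment estimate in Section \ref{sec-main} is of the kind used in \cite{SSS}.

\section{Spreading the sums}

Except in Section \ref{sec-all}, all edge lists have size two and all vertex lists have size $k$. Put
$$\beta=\Lambda^{-11},\qquad \gamma=\Lambda^{-12}.$$
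An event is {\em likely} if it fails with probability $e^{-\Omega(\Lambda^3)}$. An intersection of $2^{O(\Lambda)}$ likely events is likely, and $n,k\le 2^\Lambda$. We use the standard lower tail bounds for binomial and hypergeometric variables, together with the following upper tail bound. Suppose $X$ is a sum of indicators, revealed one at a time, whose conditional probabilities always add up to at most $M$. Then for $0<\zeta\le1$ it is likely that
\begin{equation}\label{chernoff}
X\le(1+\zeta)M+\Lambda^3/\zeta .
\end{equation}
This follows from Markov's inequality and the bound $\E(1+\zeta)^X\le e^{\zeta M}$.

\begin{definition}
A large vertex $w$ is {\em varied} if no span occurs on more than $(1-\eps^2)d(w)$ of its edges. Let $\mu(w)=(1-\eps^3)/d(w)$ if $w$ is varied, and $\mu(w)=1/d(w)$ otherwise. For a set $W$ of large vertices, let
$$\mu(W)=\sum_{w\in W}\mu(w),\qquad \nu(W)=\mu(W)+\gamma .$$
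\end{definition}

The first lemma explains the factor $1-\eps^3$. It says that the partial sums of a randomly ordered, non-constant sequence cannot nearly cover any translate of a fixed set.

\begin{lemma}\label{lem-miss}
Let $a_1,\dots,a_m$, with $m\le n$, be a uniformly random ordering of a multiset of positive reals in which no value has multiplicity greater than $(1-\eps^2/2)m$. Let $\sigma_0$ be a real, let $\sigma_i=\sigma_0+a_1+\dots+a_i$, and let $A$ be a set of $k$ reals. It is likely that for every real $c$ the set
$$J_c=\{i\in\{0,\dots,m\}:\ \sigma_i\in c-A\}$$
has at most $(1-\eps^3)k$ elements.
\end{lemma}

\begin{proof}
Call the members of $c-A$ {\em targets}. As the $\sigma_i$ are distinct, exactly $k-|J_c|$ targets are missed. Call $i\in\{1,\dots,m-1\}$ a {\em turn} if $a_i\ne a_{i+1}$. We show that each of the following is likely.
\begin{itemize}
\item[(a)] For every $c$, the set $J_c$ contains at most $6(k-|J_c|)+2\Lambda^3$ turns.
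\item[(b)] For every $c$ with $|J_c|\ge k/2$, the set $J_c$ contains at least $\eps^2k/32$ turns.
\end{itemize}
Together they give $k-|J_c|\ge\eps^3k$ for every $c$.

For (a), condition on the unordered pairs $\{a_{2r-1},a_{2r}\}$. This determines all $\sigma_{2r}$. For each pair of distinct values, $\sigma_{2r-1}$ is equally likely to be either of two numbers strictly between $\sigma_{2r-2}$ and $\sigma_{2r}$, and these choices are independent. Let $X_c$ be the number of such pairs for which at least one of the two numbers is a target. Each of them leaves a target missed with probability at least $1/2$, and different pairs involve different targets. At most $mk$ reals $c$ have $X_c>0$. So it is likely that $X_c\le3(k-|J_c|)+\Lambda^3$ for all $c$. The number of odd turns in $J_c$ is at most $X_c$. The pairs $\{a_{2r},a_{2r+1}\}$ give the same bound for even turns.

For (b), call $i$ {\em good} if no value makes up more than a fraction $1-\eps^2/4$ of $a_{i+1},\dots,a_m$. By the hypergeometric bound, it is likely that every $i\le m-\Lambda^6$ is good. Fix $i_0\ge1$ and $\lambda\in A$. Reveal $a_1,a_2,\dots$ in turn, and at time $i_0$ set $c=\sigma_{i_0}+\lambda$. At any time $i$ with $i_0\le i<m$ we know whether $i$ is a good member of $J_c$. If it is, then it is a turn with conditional probability at least $\eps^2/4$. Hence it is likely that, if there are at least $k/4$ such times, then at least $\eps^2k/32$ of them are turns. Take the intersection of these events over all $i_0$ and $\lambda$. If $|J_c|\ge k/2$, then $c$ arises in this way with $i_0$ the least positive member of $J_c$, and there are at least $k/2-1-\Lambda^6\ge k/4$ such times.
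\end{proof}

Once the edges are weighted, let $t_v$ be the total weight of the edges at $v$, and let $S(v)=t_v+L(v)$. We call the $k$ members of $S(v)$ {\em colours}. Choosing the vertex weights is then the same as colouring $G$ properly from the lists $S(v)$.

\begin{lemma}\label{lem-spread}
Let $\mathcal W$ be a family of at most $2^{5\Lambda}$ sets of large vertices. The edges can be weighted from their lists so that, for every $W\in\mathcal W$ and every real $c$,
$$|\{w\in W:\ c\in S(w)\}|\le(1+\beta/10)\,k\,\nu(W).$$
\end{lemma}

\begin{proof}
Let $q=\Lambda^{13}$. Partition $V$ into $V_1,\dots,V_q$ with as few edges inside the parts as possible. Then each vertex $w$ has at most $d(w)/q$ neighbours in its own part. Call an edge {\em active} if it joins different parts. Choose independent uniform numbers $h_v\in[0,1]$ for $v\in V$. An edge $uv$ gets the larger weight of its list if it is active and $h_u+h_v>1$. Otherwise it gets the smaller weight.

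Let $w$ be large, with $m\ge(1-1/q)d(w)$ active edges $wu$. The $m$ points $1-h_u$ cut $[0,1]$ into gaps numbered $0,\dots,m$. They also put the active edges at $w$ in a uniformly random order, which is independent of the lengths of the gaps. Let $a_1,\dots,a_m$ be the spans in this order, and let $\sigma_0$ be the sum of the smaller weights of all edges at $w$. If $h_w$ lies in gap $i$, then $t_w=\sigma_i$, in the notation of Lemma \ref{lem-miss}. So with $A=L(w)$, we have $c\in S(w)$ exactly when $h_w$ lies in a gap indexed by $J_c$. Always $|J_c|\le k$. If $w$ is varied, then Lemma \ref{lem-miss} applies, so it is likely that $|J_c|\le(1-\eps^3)k$ for all $c$.

Now condition on the order. There are at most $(m+1)k$ nonempty sets $J_c$. For a fixed set of $j\le k$ gaps, it is likely that their total length is at most $(j+k/q)/m$. This is trivial if $j+k/q\ge m$. Otherwise the total length is distributed as the $j$th smallest of $m$ uniform points. It exceeds $(j+k/q)/m$ only if a binomial variable of mean $j+k/q$ is less than $j$, which has probability at most $e^{-k/(4q^2)}$.

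Say that $w$ is {\em fine} if, for every $c$, the gaps indexed by $J_c$ have total length at most $(1+\gamma)k\mu(w)$. We have shown that it is likely that all large vertices are fine. Whether $w$ is fine depends only on the numbers $h_u$ outside its own part.

Fix $W\in\mathcal W$ and a part $V_i$. Condition on the numbers $h_u$ for $u\notin V_i$, and suppose that all vertices of $W\cap V_i$ are fine. The lists $S(w)$ for $w\in W\cap V_i$ are now independent, and at most $n^2k$ reals can occur in them. By \eqref{chernoff}, it is likely that every real occurs in at most $(1+\gamma)^2k\mu(W\cap V_i)+\Lambda^3/\gamma$ of these lists. Summing over $i$ gives the bound $(1+\gamma)^2k\mu(W)+\Lambda^{28}$, which is at most $(1+\beta/10)k\nu(W)$.
\end{proof}

\section{A key lemma}

Order the large vertices by non-increasing degree. For a large vertex $v$, let $N^-(v)$ be the set of its earlier neighbours and $N^+(v)$ the set of its later large neighbours. Note that $\mu(N^-(v))\le1$.

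By Lemma \ref{lem-spread}, each colour can be made to occur in at most about $k$ lists of earlier neighbours of $v$. This is exactly the borderline for lists of size $k$. The next lemma provides the gain that takes us past it.

\begin{lemma}[Key Lemma]\label{lem-key}
Suppose that no large vertex is rigid. There is a family $\mathcal W$ of at most $2^{5\Lambda}$ sets of large vertices, containing every $N^-(v)$, with the following property. Let $U$ be a set of large vertices and let $D\ge\Lambda^{50}$ be a real such that
\begin{equation}\label{hyp}
|W\cap U|\le D\,\nu(W)\quad\text{for all }W\in\mathcal W .
\end{equation}
Put $p=(1+\beta)/D$. Then there is a random independent set $I\subseteq U$ such that, for all distinct $u,v\in U$,
$$\Pp(v\in I)=p\qquad\text{and}\qquad\Pp(u,v\in I)\le4p^2/\beta^2 .$$
\end{lemma}

The proof is postponed to Section \ref{sec-key}. We first derive the theorems.

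\section{Graphs without rigid vertices}\label{sec-main}

This section proves Theorem \ref{thm-rigid}. Take $\mathcal W$ from Lemma \ref{lem-key}, and weight the edges as in Lemma \ref{lem-spread}. It suffices to colour the large vertices properly from the lists $S(v)$. Each remaining vertex has fewer than $k$ neighbours, so these can be coloured greedily afterwards.

Let $T=\Lambda^{23}$. Place each colour, independently, in class $0$ with probability $\beta/2$ and in each of the classes $1,\dots,T$ with probability $(1-\beta/2)/T$. It is likely that every list $S(v)$ contains at least $\beta k/3$ colours of class $0$ and at least $(1-0.6\beta)k/T$ colours of each other class. Fix such a partition.

We colour in rounds, using class $i$ in round $i$ only. At any moment, let $U_c$ be the set of uncoloured large vertices $v$ with $c\in S(v)$. Let $(*_D)$ be the statement
$$|W\cap U_c|\le D\,\nu(W)\quad\text{for all }W\in\mathcal W\text{ and all colours }c.$$
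Initially it holds with $D=(1+\beta/10)k$. Put $D^*=40k/(\beta T)=40\Lambda^{88}$.

\begin{claim}\label{cl-round}
Suppose that $(*_D)$ holds before round $i$, where $D^*\le D\le2k$. Then round $i$ can be carried out so that $(*_{D'})$ holds after it, with $D'=D-(1+\beta/4)k/T$.
\end{claim}

\begin{proof}
For each colour $c$ of class $i$, let $I_c\subseteq U_c$ be the random independent set given by Lemma \ref{lem-key}, chosen independently for different colours. A vertex that lies in some $I_c$ receives one such colour $c$. The colouring stays proper.

Let $r=\Lambda^{38}$ and $x=(1+\beta/3)k/(TD)$, so that $x\le\beta/20$. Let $M$ be a set of $r$ large vertices that are uncoloured before the round, and put $r_c=|M\cap U_c|$. Since $4rp/\beta^2\le\beta/100$, the Bonferroni inequality gives
$$\Pp(I_c\cap M=\emptyset)\le1-r_cp+4r_c^2p^2/\beta^2\le\exp\big(-(1-\beta/100)\,r_cp\big).$$
The sum of $r_c$ over class $i$ is at least $r(1-0.6\beta)k/T$. Hence all of $M$ stays uncoloured with probability at most $e^{-xr}$.

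Fix $W\in\mathcal W$ and any colour $c$. Let $N=D\nu(W)\ge D^*\gamma=40\Lambda^{76}$, and let $Y$ count the vertices of $W\cap U_c$ that stay uncoloured. Then
$$\E\big[Y(Y-1)\cdots(Y-r+1)\big]\le(Ne^{-x})^r .$$
With $\eta=\Lambda^{-35}$ we have $r\le\eta Ne^{-x}$, so Markov's inequality gives
$$\Pp\big(Y\ge(1+2\eta)Ne^{-x}\big)\le(1+\eta)^{-r}\le e^{-\Lambda^3/2}.$$
Thus it is likely that after the round $(*)$ holds with the parameter
$$(1+2\eta)De^{-x}\le D-Dx(1-x/2)+4\eta k\le D-(1+\beta/4)k/T .\qedhere$$
\end{proof}

Apply Claim \ref{cl-round} for as long as $D\ge D^*$. The parameter stays positive, since $D^*>2k/T$, whereas $T$ rounds would make it negative. So we stop before the classes run out, and then $(*_{D^*})$ holds. In particular, for each large vertex $v$ and each colour $c$, at most $2D^*$ vertices of $N^-(v)$ belong to $U_c$.

It remains to use class $0$. For each uncoloured large vertex $v$, fix a set $S_0(v)\subseteq S(v)$ of $s=\lceil\beta k/3\rceil$ colours of class $0$. Go through these vertices in order. If at least $s/2$ colours of $S_0(v)$ are unused on $N^-(v)$, give $v$ one of them uniformly at random. Otherwise abort.

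Fix $v$. Each uncoloured $w\in N^-(v)$ takes a colour in $S_0(v)$ with conditional probability at most $2|S_0(w)\cap S_0(v)|/s$. These bounds add up to at most $(2/s)\cdot s\cdot2D^*=4D^*$. By \eqref{chernoff}, it is likely that at most $8D^*+\Lambda^3$ colours of $S_0(v)$ are taken by earlier neighbours. This is less than $s/2$, because $s\ge\Lambda^{89}/3$. So with positive probability the procedure never aborts, and all large vertices are coloured properly. This proves Theorem \ref{thm-rigid}. \qed

\section{Every graph is $(\mathrm{polylog}\,n,\ 2+o(1))$-choosable}\label{sec-all}

\begin{proof}[Proof of Theorem \ref{thm-all}]
For each $e\in F$, with list $\{x,y,z\}$ where $x<y<z$, keep either $\{x,y\}$ or $\{x,z\}$, independently and with equal probability. The two choices have different spans.

Let $w$ be large, with $f\ge3\eps d(w)$ edges in $F$, and let $a$ be one of the at most $2n$ spans that can occur at $w$. Each of these $f$ edges receives a span other than $a$ with probability at least $1/2$. As $f\ge\Lambda^{99}$, it is likely that at least $f/3\ge\eps d(w)$ of them do. So for some choice of the sublists, no span occurs on more than $(1-\eps)d(w)$ edges at any large vertex $w$. Then (R2) fails for every large vertex, and Theorem \ref{thm-rigid} applies.

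For the last assertion, put each edge in $F$ independently with probability $4\eps$. It is likely that $F$ has the required property. By Markov's inequality, $|F|\le5\eps|E|$ with probability at least $1/5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\Lambda=\max\{\lceil\Lambda_0\rceil,\lceil\log_2n\rceil,2\omega\}$. Let $v$ be a large vertex of degree $d$, so that $d\ge2\omega$. By Tur\'an's theorem, the number of edges in $G[N(v)]$ is at most
$$\Big(1-\frac1\omega\Big)\frac{d^2}2\le\Big(1-\frac1{2\omega}\Big)\binom d2\le(1-\eps)\binom d2 .$$
So (R1) fails whatever the lists are, and Theorem \ref{thm-rigid} applies.
\end{proof}

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}

For a large vertex $v$, let $A(v)$ be the set of vertices $w\in N^-(v)$ that are not varied and have $d(w)\le2d(v)$. For $w\in A(v)$, let $C(v,w)$ be the set of vertices of $A(v)\setminus\{w\}$ that are not adjacent to $w$. Let
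$$B(v)=\{w\in A(v):\ |C(v,w)|\ge\eps d(v)/10\}.$$
The absence of rigid vertices is used only through the following claim.

\begin{claim}\label{cl-structure}
If $v$ is large and $|A(v)|>(1-\eps^2)d(v)$, then $|B(v)|\ge\eps d(v)/10$.
\end{claim}

\begin{proof}
Write $d=d(v)$ and suppose that $|B(v)|<\eps d/10$. Each $w\in A(v)$ has a span $a(w)$ that occurs on all but fewer than $\eps^2d(w)\le2\eps^2d$ of its edges. In particular, $v$ satisfies (R2).

Call a pair $\{w,w'\}\subseteq N(v)$ {\em regular} if $w,w'\in A(v)$ and $ww'$ is an edge of span $a(w)=a(w')$. At most $\eps^2d^2$ pairs have a vertex outside $A(v)$. At most $\eps d^2/10$ pairs in $A(v)$ are non-adjacent. At most $2\eps^2d^2$ edges within $A(v)$ have a span different from that of one of their ends. So at most $\eps d^2/9$ pairs are not regular, and some $w_0\in N(v)$ lies in at most $2\eps d/9$ of them.

Then $w_0\in A(v)$, and all but at most $2\eps d/9$ vertices $w\in N(v)$ lie in $A(v)$ and have $a(w)=a(w_0)$. Hence the number of pairs in $N(v)$ that are not edges of span $a(w_0)$ is at most
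$$2\eps d^2/9+\eps d^2/9<\eps\binom d2 .$$
Thus (R1) holds as well and $v$ is rigid, a contradiction.
\end{proof}

Let $R=\Lambda^2$ and $\theta=\Lambda^{-3}$. For $j=1,\dots,\Lambda$, define sets of large vertices
$$P_j=\{w:\ 2^j\le d(w)<2^{j+2}\},\qquad Q_j=\{w:\ d(w)\ge R2^j\}.$$
The set $Q_j$ is an initial segment of the order, and it is disjoint from $P_j$. Let $\mathcal W$ consist of the following sets, for all large $v$, all $w\in A(v)$ and all $j$:
\begin{gather*}
N^-(v),\qquad N^-(v)\setminus B(v),\qquad N^-(v)\setminus C(v,w),\\
N^+(v)\cap P_j,\qquad N(v)\cap P_j,\qquad N(v)\cap Q_j .
\end{gather*}
There are at most $n(n+3\Lambda+2)\le2^{5\Lambda}$ of them.

Now let $U$ and $D$ satisfy \eqref{hyp}. Choose $j$ uniformly from $\{1,\dots,\Lambda\}$, and choose independent uniform numbers $\xi_v\in[0,1]$ for $v\in U$. A vertex $v\in U$ is a {\em seed} if $v\in P_j$ and $\xi_v\le\theta/D$. We build $I$ by going through $U$ in order. On reaching $v$, let
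$$X_v=|N^-(v)\cap I|+\begin{cases}\text{the number of seeds in }N^+(v),&\text{if }v\notin Q_j,\\ 0,&\text{if }v\in Q_j.\end{cases}$$
We put $v$ in $I$ if and only if $X_v=0$ and $\xi_v\le\rho_v$. Here $\rho_v$ is a non-random threshold, to be chosen so that
\begin{equation}\label{rho}
\theta/D\le\rho_v\le2p/\beta\qquad\text{and}\qquad\Pp(v\in I)=p .
\end{equation}
The set $I$ is independent, and \eqref{rho} gives $\Pp(u,v\in I)\le\rho_u\rho_v\le4p^2/\beta^2$. So it remains to choose the thresholds, which we do in order. Suppose that \eqref{rho} holds for all vertices of $U$ before $v$.

\begin{claim}\label{cl-free}
$\Pp(X_v=0)\ge2\beta$.
\end{claim}

Assume the claim for the moment. The variable $X_v$ depends on $\xi_v$ only through the event $\xi_v\le\theta/D$, which has probability at most $\beta$. So $\Pp(X_v=0\mid\xi_v>\theta/D)\ge\beta$. The function $\rho\mapsto\Pp(X_v=0,\ \xi_v\le\rho)$ is continuous. It is less than $p$ at $\rho=\theta/D$, and beyond that point it increases with slope at least $\beta$. It therefore equals $p$ at some $\rho\le\theta/D+p/\beta\le2p/\beta\le1$, and we take this value as $\rho_v$.

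\begin{proof}[Proof of Claim \ref{cl-free}]
Write $d=d(v)$. Given a value of $j$ with $v\notin Q_j$, each $w\in P_j$ has $\mu(w)\le R/d$. By \eqref{hyp}, the expected number of seeds in $N^+(v)$ is then at most $\theta(R|N^+(v)|/d+\gamma)$. Hence
\begin{equation}\label{EX}
\E X_v\le p\,|N^-(v)\cap U|+\frac{|N^+(v)|}{2d}+\gamma\le\mu(N^-(v))+\frac{|N^+(v)|}{2d}+2\beta .
\end{equation}
In the last expression, each neighbour of $v$ contributes at most $1/d$, and each neighbour outside $A(v)$ contributes at most $(1-\eps^3)/d$. In particular, $\E X_v\le1+2\beta$.

\medskip\noindent
{\bf Case 1.} $|A(v)|\le(1-\eps^2)d$.

Then $\E X_v\le1-\eps^5+2\beta\le1-2\beta$, which suffices.

\medskip\noindent
{\bf Case 2.} $|A(v)|>(1-\eps^2)d$ and $|N^-(v)\cap U|\le(1-\eps^2)D$.

Now $|N^+(v)|<\eps^2d$, so the first inequality in \eqref{EX} gives
$$\E X_v\le(1+\beta)(1-\eps^2)+\eps^2/2+\gamma\le1-2\beta .$$

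\medskip\noindent
{\bf Case 3.} $|A(v)|>(1-\eps^2)d$ and $|N^-(v)\cap U|>(1-\eps^2)D$.

By Claim \ref{cl-structure}, $\mu(N^-(v)\setminus B(v))\le1-\eps/10$. So \eqref{hyp} gives
$$|B(v)\cap U|\ge(1-\eps^2)D-(1-\eps/10+\gamma)D\ge\eps D/20 .$$
In the same way, $|C(v,w)\cap U|\ge\eps D/20$ for each $w\in B(v)$. Therefore $A(v)\cap U$ contains at least $\eps^2D^2/800$ non-adjacent pairs.

Condition on $j=\lfloor\log_2d\rfloor$, an event of probability $1/\Lambda$. Then $v\in P_j$ and $A(v)\subseteq P_j$. For a non-adjacent pair $w,w'\in A(v)\cap U$, let $\mathcal E_{ww'}$ be the event that
\begin{itemize}
\item[(i)] $w$ and $w'$ are seeds;
\item[(ii)] there is no other seed in $N(v)\cup N(w)\cup N(w')$;
\item[(iii)] no vertex of $(N(w)\cup N(w'))\cap Q_j$ belongs to $I$.
\end{itemize}
By (i) and (ii), these events are disjoint for different pairs.

If $\mathcal E_{ww'}$ occurs, then $w\in I$. Indeed, no neighbour of $w$ is a seed. An earlier neighbour in $Q_j$ is outside $I$ by (iii). An earlier neighbour outside $Q_j$ is outside $I$ because it has the seed $w$ as a later neighbour. So $X_w=0$, and $\xi_w\le\theta/D\le\rho_w$. Likewise $w'\in I$, and hence $X_v\ge2$.

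Condition (i) has probability $(\theta/D)^2$. Each $u\in P_j$ has $\mu(N(u)\cap P_j)\le4$. So by \eqref{hyp}, given (i), condition (ii) fails with probability at most $3\theta(4+\gamma)\le1/4$.

Given $j$, the set $I\cap Q_j$ is determined by the numbers $\xi_z$ with $z\in Q_j$, so (iii) is independent of (i). Each $z\in Q_j\cap U$ comes before $v$, so $\Pp(z\in I\mid j)\le\Lambda p$. Also $\mu(N(u)\cap Q_j)\le4/R$ for $u\in P_j$. By \eqref{hyp}, condition (iii) fails with probability at most $2\Lambda pD(4/R+\gamma)\le1/4$.

Thus $\Pp(\mathcal E_{ww'}\mid j)\ge\theta^2/(2D^2)$, and
$$\Pp(X_v\ge2)\ge\frac1\Lambda\cdot\frac{\eps^2D^2}{800}\cdot\frac{\theta^2}{2D^2}=\frac{\Lambda^{-9}}{1600}\ge4\beta .$$
Since $\E X_v\ge\Pp(X_v\ge1)+\Pp(X_v\ge2)$, we conclude that
$$\Pp(X_v=0)\ge1-\E X_v+\Pp(X_v\ge2)\ge-2\beta+4\beta=2\beta .\qedhere$$
\end{proof}

With Claim \ref{cl-free} established, Lemma \ref{lem-key} follows. \qed

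\end{document}
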